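\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Om{\Omega}
\def\F{\mathcal{F}}
\def\QQ{\mathcal{Q}}
\def\CC{\mathcal{C}}
\def\HH{\mathcal{H}}
\def\ind{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{deff}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\title[Generic regularity of optimal sets]{Generic regularity of the optimal sets for the sum of Dirichlet eigenvalues in the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the sets that minimize
\[
\lambda_1(\Om)+\dots+\lambda_k(\Om)+\int_\Om Q\,dx,
\]
where $\lambda_j$ are the Dirichlet eigenvalues and $Q$ is a smooth positive confining weight. Their boundaries are smooth up to dimension six, while in dimension seven the regularity theory allows conical singularities. We prove that these singularities are not generic: for every $k$, and for an open dense set of weights, all the optimal sets in $\R^7$ have $C^\infty$ boundary.

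The known generic regularity theorems for Bernoulli problems rest on ordered families of solutions, which are not available here. We show instead that, if the singularities survived all small perturbations of $Q$, the free boundary would advance into a region where volume has become more expensive.
\end{abstract}

\keywords{Shape optimization, Dirichlet eigenvalues, generic regularity, vectorial free boundary problems}
\subjclass{49Q10 (35R35, 49R05)}

\maketitle
\tableofcontents

\section{Introduction}

The optimal sets for functionals of the Dirichlet eigenvalues are almost never explicit, and a basic question is whether they are smooth. The model problem is
\begin{equation}\label{P0}
\min\Big\{\lambda_1(\Om)+\dots+\lambda_k(\Om)\ :\ \Om\subset\R^d\ \text{open},\ |\Om|=1\Big\}.
\end{equation}
By scaling, each of its solutions also minimizes $\lambda_1+\dots+\lambda_k+\Lambda|\cdot|$ for a suitable $\Lambda>0$. In this paper the price of volume is allowed to depend on the point. Given a ball $D\subset\R^d$ and a positive function $Q\in C^\infty(\overline D)$, we consider
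\begin{equation}\label{P}
\min\Big\{\F_Q(\Om):=\lambda_1(\Om)+\dots+\lambda_k(\Om)+\int_\Om Q\,dx\ :\ \Om\subset D\ \text{open}\Big\}.
\end{equation}
The regularity of the solutions is governed by the lowest dimension $d^*$ in which the functional of Alt and Caffarelli \cite{AC}
\begin{equation}\label{AC}
u\mapsto\int|\nabla u|^2\,dx+|\{u>0\}|
\end{equation}
has a non-flat one-homogeneous minimizer. The next theorem collects what is known.

\begin{teo}\label{known}
\begin{enumerate}[(i)]
\item (Bucur \cite{Bu}; Mazzoleni--Pratelli \cite{MP}) Problem \eqref{P0} has a solution, and its solutions are bounded.
\item (Mazzoleni--Terracini--Velichkov \cite{MTV}; see also Kriventsov--Lin \cite{KL}) The boundary of a solution of \eqref{P0} is the union of a $C^\infty$ hypersurface $Reg(\partial\Om)$ and a closed set $Sing(\partial\Om)$. The latter is empty if $d<d^*$, discrete if $d=d^*$, and has dimension at most $d-d^*$ if $d>d^*$. Every blow-up of the vector of eigenfunctions at a boundary point is a constant vector times a one-homogeneous minimizer of \eqref{AC}, which is flat exactly at the regular points.
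\item (Trey \cite{T1,T2}) Problem \eqref{P} has a solution, its quasi-open solutions are open, and (ii) holds for the free boundary $\partial\Om\cap D$.\footnote{If $D$ is centered at zero, the map $x\mapsto\big(\int_0^{x_1}Q(t,x')\,dt,\,x'\big)$ has Jacobian $Q$. It turns \eqref{P} into the problem studied in \cite{T1,T2}, with unweighted volume and an operator in divergence form with smooth coefficients.}
\item (De Silva--Jerison \cite{DJ}; OpenAI \cite{OAI}, after \cite{CJK,JS}) $d^*=7$.
\end{enumerate}
\end{teo}

Since singular minimizing cones exist in $\R^7$, no local blow-up argument can go further. Our purpose is to show that in this dimension the singular points can nevertheless be removed by an arbitrarily small smooth change of the weight. The ball $D$ only serves to guarantee existence, and we consider the weights for which it is not an active constraint.

\begin{deff}
A positive weight $Q\in C^\infty(\overline D)$ is \emph{confining} if every solution of \eqref{P} satisfies $\overline\Om\subset D$. We denote by $\QQ$ the set of confining weights, with the $C^\infty$ topology.
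\end{deff}

The set $\QQ$ is open in $C^\infty(\overline D)$ by Proposition~\ref{compact}. Our main result is the following.

\begin{teo}\label{main}
Let $d=7$ and $k\ge1$. The weights $Q$ for which every solution of \eqref{P} has $C^\infty$ boundary form an open and dense subset of $\QQ$.
\end{teo}

For the unweighted problem it has the following consequence.

\begin{cor}\label{approx}
Let $d=7$, let $\Om^*$ be a solution of \eqref{P0} with $\overline{\Om^*}\subset D$, and set $\Lambda=\frac2d\sum_{j=1}^k\lambda_j(\Om^*)$. Then there are weights $Q_n\to\Lambda$ in $C^\infty(\overline D)$ whose optimal sets have $C^\infty$ boundary and converge to $\Om^*$ in the Hausdorff distance and in measure.
\end{cor}

Both statements are proved in Section~\ref{sec:generic}. The argument has three steps.

We first count the singular points of an optimal set according to their Lebesgue density. In a given open set of weights we choose an optimal set $\Om$ for which this count is minimal. Every singular point of $\Om$ then survives, with the same density, under all small perturbations of the weight.

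Next, we increase $Q$ very slightly in a small annulus around a singular point, and we linearize on the tangent cone. Since the singularities survive, the solution of the linearized problem cannot contain the most singular mode of the cone, which is the one that opens a neck at the vertex. We obtain this from a weighted estimate for the whole vector of eigenfunctions. Its exponent follows, scale by scale, the gap between the first two eigenvalues of the linearized operator, so we need neither uniqueness of the blow-ups nor strict stability of the cones.

Finally, a comparison of the energies shows that an optimal set cannot gain volume where the weight has been increased. A direct computation shows that, without the most singular mode, the linearized free boundary does exactly this. Hence $\Om$ has no singular points.

\medskip
\noindent{\bf Further remarks and comments.}
Generic regularity for area-minimizing hypersurfaces goes back to Hardt and Simon \cite{HS} and Smale \cite{Sm}; see \cite{CMS} for more recent progress. For the scalar functional \eqref{AC}, foliations of Hardt--Simon type were constructed in \cite{DJS,EdSV}. Fern\'andez-Real and Yu \cite{FY1,FY2} proved smoothness for generic boundary data in dimensions $d^*$ and $d^*+1$. All these proofs use the fact that ordered data have ordered minimizers. In \eqref{P} the eigenfunctions change sign and are coupled by the orthogonality constraints, and no such comparison principle is known. To our knowledge, Theorem~\ref{main} is the first generic regularity result for a problem involving higher eigenvalues.

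The closest precedents without an ordering are the theorems of Li and Wang \cite{LW} on minimal hypersurfaces and of Marshall-Stevens and Niu \cite{MN} on isoperimetric regions, both in dimension eight. Two ideas come from this circle of work: an induction on the densities of the singular points, and the principle that persistent singularities produce Jacobi fields of slow growth. The sign contradiction of Proposition~\ref{linear}(ii) takes the place of their Fredholm and Sard--Smale theory.

\begin{oss}
Theorem~\ref{main} is confined to the critical dimension. Its proof uses only that $d=d^*$, and not the value of $d^*$. We do not decide whether a solution of \eqref{P0} itself can be singular. We also do not treat $d\ge8$, where the singular points need not be isolated.
\end{oss}

\noindent{\bf Plan of the paper.}
Section~\ref{sec:prop} contains the compactness properties of the optimal sets. In Section~\ref{sec:cones} we study the singular cones and their linearized problem. In Section~\ref{sec:diff} we estimate the difference of two optimal configurations and prove that the singular points cannot all persist. Section~\ref{sec:generic} concludes the proofs.

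\medskip
\noindent{\bf Preliminaries and notations.}
From now on $d=d^*=7$ and $a=\frac{d-2}2$. A \emph{frame} of an open set $\Om$ is a vector $U=(u_1,\dots,u_k)\in H^1_0(\Om;\R^k)$, extended by zero, such that
\[
\int U\otimes U\,dx=I\qquad\text{and}\qquad\int|\nabla U|^2\,dx=\sum_{j=1}^k\lambda_j(\Om).
\]
Equivalently, $U$ is an orthogonal transform of a vector of the first $k$ normalized eigenfunctions. In particular $-\Delta U=AU$ in $\Om$ for a constant symmetric matrix $A$.

If $\Om$ is optimal, then $U$ minimizes $\int|\nabla V|^2+\int_{\{V\ne0\}}Q$ among the vectors in $H^1_0(D;\R^k)$ with orthonormal components. We always choose the representative $\Om=\{U\neq0\}$. Domain variations give, for every frame,
\begin{equation}\label{optcond}
|\nabla U|^2=Q\quad\text{on}\quad Reg(\partial\Om).
\end{equation}
We write $\nu$ for the \emph{inner} unit normal and $\theta(\Om,x)$ for the Lebesgue density of $\Om$ at $x$. The rescalings and the normalized Weiss energy are
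\[
U_{x,r}(y)=\frac{U(x+ry)}{r\sqrt{Q(x)}},\qquad
\Phi(U,x,r)=\frac1{|B_1|}\Big(\int_{B_1}|\nabla U_{x,r}|^2+|B_1\cap\{U_{x,r}\ne0\}|-\int_{\partial B_1}|U_{x,r}|^2\Big),
\]
where $Q$ is the weight for which $U$ is optimal.

Let $\CC$ be the family of non-flat one-homogeneous minimizers of \eqref{AC} in $\R^d$. Since $d=d^*$, their free boundaries are smooth away from the origin. For $c\in\CC$ we set
\[
K_c=\{c>0\},\qquad S_c=K_c\cap\partial B_1,\qquad \theta(c)=\theta(K_c,0)<1.
\]
The blow-ups of a frame at a singular point have the form $\xi c$, with $c\in\CC$ and $\xi\in\R^k$ a unit vector.

We say that $V_n\to V$ \emph{smoothly} in an open set if the following holds locally. The convergence is uniform, the sets $\{V_n\ne0\}$ converge to $\{V\neq0\}$ as domains of class $C^\infty$, and the restrictions of $V_n$ to these sets have extensions that converge in $C^\infty$.

\section{Properties of the optimal sets}\label{sec:prop}

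We need the regularity theory of Theorem~\ref{known} in a form that is uniform with respect to the weight.

\begin{prop}[Compactness]\label{compact}
Let $Q\in\QQ$ and let $Q_n\to Q$ in $C^\infty(\overline D)$. Let $\Om_n$ be optimal for $Q_n$ and let $U_n$ be a frame of $\Om_n$. Up to a subsequence, the following holds.
\begin{enumerate}[(a)]
\item The $U_n$ are uniformly Lipschitz. They converge, uniformly and in $H^1$, to a frame $U$ of an optimal set $\Om$ for $Q$. Moreover $\ind_{\Om_n}\to\ind_\Om$ in $L^1$, and $\overline\Om_n\to\overline\Om$ in the Hausdorff distance.
\item There are $C,r_0>0$ such that, for all $n$ and all $x\in\partial\Om_n$, the function $r\mapsto\Phi(U_n,x,r)+Cr$ is non-decreasing on $(0,r_0)$ and tends to $\theta(\Om_n,x)$ as $r\to0$.
\item Let $x_n\to x_0\in\partial\Om$, $r_n\to0$ and $|U_n(x_n)|\le Cr_n$. Then a subsequence of $(U_n)_{x_n,r_n}$ converges, locally uniformly and in $H^1_{loc}$, to a minimizer $V$ of $\int|\nabla V|^2+|\{V\ne0\}|$ in $\R^d$, and the sets where these maps do not vanish converge in $L^1_{loc}$. If the Weiss energy of $V$ at the origin does not depend on the radius, then $V$ is one-homogeneous.
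\item In (a) and (c) the convergence is smooth away from the singular part of the free boundary of the limit.
\end{enumerate}
\end{prop}

\begin{proof}
For a fixed weight the estimates used below are proved in \cite{MTV,KL,T1,T2}. We have to observe that their constants are uniform.

Comparison with $D$ bounds $\lambda_k(\Om_n)$, and therefore bounds $U_n$ in $H^1\cap L^\infty$. The orthonormalization lemma of \cite[Section 2]{MTV} then gives
\begin{equation}\label{quasimin}
\int|\nabla U_n|^2+\int_{\{U_n\ne0\}}Q_n\le\big(1+C\|U_n-V\|_{L^1}\big)\int|\nabla V|^2+\int_{\{V\ne0\}}Q_n
\end{equation}
for all $V\in H^1_0(D;\R^k)$ that obey a fixed $L^\infty$ bound and lie in a fixed $L^1$ neighborhood of $U_n$. The constant $C$ does not depend on $n$.

Let $U$ be a weak $H^1$ limit of $U_n$. Its components are orthonormal, and $\min\F_{Q_n}\to\min\F_Q$. The two terms on the left of \eqref{quasimin} are lower semicontinuous. Hence $U$ is a frame of an optimal set $\Om$, and each of the two terms converges. This gives the convergence in $H^1$ and that of the characteristic functions.

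The non-degeneracy lemma of \cite[Section 2]{MTV} uses only competitors with $|V|\le|U_n|$, so it applies at every point of $\R^d$. It shows that, for $x\in\overline\Om_n$ and small $r$, the mean of $|U_n|$ on $B_r(x)$ is at least $r/C$. The Hausdorff convergence follows, and the sets $\overline\Om_n$ stay in a compact subset of $D$. There \eqref{quasimin} gives a uniform Lipschitz bound (see \cite[Theorem 3.3]{BMPV} and \cite{T1}). This proves (a).

Freezing $Q_n$ at the center of a ball of radius $r$ changes the energy by $O(r^{d+1})$. This is the error already present in \cite[Sections 3 and 4]{MTV}, so the proofs given there yield (b) and (c).

Near a regular point of the limit, uniform convergence and non-degeneracy make the free boundaries flat in a ball of fixed radius. The $\varepsilon$-regularity theorem \cite[Theorem 7.2]{KL} gives uniform $C^{1,\alpha}$ bounds. The bootstrap of \cite[Section 5]{MTV} and \cite{T2} then gives uniform bounds of every order, which proves (d).
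\end{proof}

\begin{lemma}[Spectral gap]\label{gap}
If $\Om$ is optimal for some $Q\in\QQ$, then $\lambda_k(\Om)<\lambda_{k+1}(\Om)$. In particular, two frames of $\Om$ differ by an orthogonal matrix.
\end{lemma}

\begin{proof}
Suppose that $\lambda_k=\lambda_{k+1}$. Then $(u_1,\dots,u_{k-1},\varphi)$ is a frame for every normalized $\varphi$ in the span of $u_k$ and $u_{k+1}$. By \eqref{optcond}, the value of $|\partial_\nu\varphi|$ at a regular point does not depend on $\varphi$. Since it vanishes for some $\varphi$, we get $\partial_\nu u_k=0$ on $Reg(\partial\Om)$. Every component of $\Om$ has regular boundary points, so $u_k\equiv0$ by unique continuation, a contradiction.
\end{proof}

\begin{lemma}[Points that keep their density]\label{pinch}
In the setting of Proposition~\ref{compact}, let $z_n\in\partial\Om_n$ converge to $x_0\in Sing(\partial\Om)$. Then $\limsup_n\theta(\Om_n,z_n)\le\theta(\Om,x_0)$. If $\theta(\Om_n,z_n)=\theta(\Om,x_0)$ for all $n$, then:
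\begin{enumerate}[(i)]
\item for any $r_n\to0$, every limit of $(U_n)_{z_n,r_n}$ has the form $\xi c$, with $|\xi|=1$ and $c\in\CC$;
\item there is no sequence $z_n'\in Sing(\partial\Om_n)\setminus\{z_n\}$ converging to $x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $R>0$ and a small $r>0$. For large $n$, Proposition~\ref{compact}(b) gives
\[
\theta(\Om_n,z_n)\le\Phi(U_n,z_n,Rr_n)+CRr_n\le\Phi(U_n,z_n,r)+Cr.
\]
As $n\to\infty$ the right-hand side tends to $\Phi(U,x_0,r)+Cr$, which in turn tends to $\theta(\Om,x_0)$ as $r\to0$. This proves the first claim.

If the densities are equal, the same inequalities show that the limit $V$ of $(U_n)_{z_n,r_n}$ has constant Weiss energy $\theta(\Om,x_0)$. So $V$ is one-homogeneous, and $\{V\ne0\}$ has density $\theta(\Om,x_0)\in(\frac12,1)$ at the origin. By the classification in \cite[Section 4]{MTV}, such a minimizer is a unit vector times an element of $\CC$. This is (i).

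For (ii), take $r_n=|z_n-z_n'|$. The free boundary of the limit is regular on the unit sphere, so by Proposition~\ref{compact}(d) the point $z_n'$ is regular for large $n$.
\end{proof}

\section{The singular cones and their linearization}\label{sec:cones}

By the estimates of \cite{AC}, the family $\CC$ is compact for locally uniform convergence, and this convergence is smooth away from the origin. Each component of $S_c$ has first Dirichlet eigenvalue $d-1$, so it covers at least half of the sphere. Since $\theta(c)<1$, the domain $S_c$ is connected.

On $\partial K_c\setminus\{0\}$ we have $\nu=\nabla c$, and we set $H=-\partial_{\nu\nu}c$. The linearized problem on $K_c$, with a variation $q$ of the weight, is
\begin{equation}\label{L}
\Delta w=0\quad\text{in}\quad K_c,\qquad\partial_\nu w+Hw=\frac q2\quad\text{on}\quad\partial K_c\setminus\{0\}.
\end{equation}
Its solutions are understood to be in $C^2(\overline{K_c}\setminus\{0\})$. In this section we prove the following two propositions.

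\begin{prop}[Finiteness of the densities]\label{finite}
The set $\Theta=\{\theta(c):c\in\CC\}$ is finite.
\end{prop}

\begin{prop}[Solutions of slow growth]\label{linear}
There is a continuous function $\beta:\CC\to(0,a)$ with the following properties. Fix $c\in\CC$, and say that a function $w$ has \emph{slow growth} if $|x|^{\beta(c)}w(x)$ is bounded in $K_c$.
\begin{enumerate}[(i)]
\item If $q=0$, then the only solution of \eqref{L} with slow growth is $w=0$.
\item There is $q\in C^\infty_c(\R^d\setminus\{0\})$, $q\ge0$, such that every solution of \eqref{L} with slow growth satisfies
\[
\int_{\partial K_c}q\,w\,d\HH^{d-1}>0.
\]
\end{enumerate}
\end{prop}

\subsection{Finiteness of the densities}
This is the analyticity argument of Simon \cite{Si}, applied to the spherical functional used by Engelstein, Spolaor and Velichkov \cite{ESV}.

\begin{proof}[\bf Proof of Proposition~\ref{finite}]
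By compactness it is enough to show that $\theta$ is constant near each $c\in\CC$. For small $\zeta\in C^{2,\alpha}(\partial S_c)$, let $S^\zeta\subset\partial B_1$ be the domain bounded by the normal graph of $\zeta$. Let $\lambda(\zeta)$ and $\varphi_\zeta>0$ be its first Dirichlet eigenvalue and normalized eigenfunction. Set
\[
\mathcal G(\zeta,\tau)=\tau\big(\lambda(\zeta)-(d-1)\big)+\HH^{d-1}(S^\zeta).
\]
By Hadamard's formula, the critical points of $\mathcal G$ are the zeros of the map
\[
\mathcal M(\zeta,\tau)=\Big(1-\tau|\nabla\varphi_\zeta|^2\big|_{\partial S^\zeta},\ \lambda(\zeta)-(d-1)\Big)\in C^{1,\alpha}(\partial S_c)\times\R.
\]
Every $c'\in\CC$ close to $c$ gives a zero close to $(0,\|c\|^2_{L^2(\partial B_1)})$, at which $\mathcal G=\HH^{d-1}(\partial B_1)\,\theta(c')$.

Since the first eigenvalue is simple, $\mathcal M$ is real analytic. Up to compact terms, its differential is a nonzero multiple of the Dirichlet-to-Neumann operator of $S_c$, so it is Fredholm. By Lyapunov--Schmidt reduction, $\mathcal M^{-1}(0)$ is locally a finite-dimensional real analytic set. Such a set is locally connected by piecewise $C^1$ arcs, and $\mathcal G$ is constant along these arcs.
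\end{proof}

\subsection{The linearized problem}
Let $\kappa_1<\kappa_2\le\kappa_3\le\dots$ be the eigenvalues of
\[
-\Delta_S\varphi=\kappa\varphi\quad\text{in}\quad S_c,\qquad\partial_\nu\varphi+H\varphi=0\quad\text{on}\quad\partial S_c,
\]
and let $\varphi_j$ be orthonormal eigenfunctions, with $\varphi_1>0$ on $\overline{S_c}$. The stability inequality of Caffarelli, Jerison and Kenig \cite{CJK} reads
\[
\int_{\partial K_c}Hf^2\le\int_{K_c}|\nabla f|^2\qquad\text{for all }f\in C^\infty_c(\R^d\setminus\{0\}).
\]
By separation of variables and the sharpness of Hardy's inequality, it gives $\kappa_1\ge-a^2$.

Differentiating $|\nabla c|^2=1$ along the free boundary, we get $\partial_\nu\partial_ic=\nu_i\,\partial_{\nu\nu}c=-H\partial_ic$. So the zero-homogeneous harmonic functions $\partial_ic$ are eigenfunctions with eigenvalue zero. Since $c$ is not flat, they span a space of dimension at least two. Therefore
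\[
-a^2\le\kappa_1<\kappa_2\le0.
\]
We define
\begin{equation}\label{beta}
b_j=\sqrt{a^2+\kappa_j},\qquad b=\frac{b_1+b_2}2,\qquad\beta(c)=a-b.
\end{equation}
Then $0\le b_1<b<b_2\le a$, so $\beta(c)\in(0,a)$. The eigenvalues are continuous under smooth convergence, hence $\beta$ is continuous on $\CC$.

\begin{proof}[\bf Proof of Proposition~\ref{linear}]
Take $q(x)=2|x|^{-a-1}\chi(\log|x|)$, where $\chi\in C^\infty_c(\R)$ and $\chi\ge0$. Let $w$ be a solution of \eqref{L} with slow growth. Write $w=|x|^{-a}\omega(s,x/|x|)$ with $s=\log|x|$. Then $|\omega|\le Ce^{bs}$, and
\[
\partial_{ss}\omega+\Delta_S\omega-a^2\omega=0\quad\text{in}\quad\R\times S_c,\qquad\partial_\nu\omega+H\omega=\chi(s)\quad\text{on}\quad\R\times\partial S_c.
\]
Set $\omega_j(s)=\int_{S_c}\omega\varphi_j$ and $\alpha_j=\int_{\partial S_c}\varphi_j$. By Green's formula,
\begin{equation}\label{ode}
\omega_j''-b_j^2\omega_j=\alpha_j\chi,\qquad|\omega_j(s)|\le Ce^{bs}\quad\text{for all }s\in\R.
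\end{equation}

If $j\ge2$, then $b_j>b$. The bound in \eqref{ode} excludes $e^{b_js}$ at $+\infty$ and $e^{-b_js}$ at $-\infty$, so
\begin{equation}\label{high}
\omega_j(s)=-\alpha_j\int_\R\frac{e^{-b_j|s-t|}}{2b_j}\,\chi(t)\,dt.
\end{equation}
If $j=1$, then $b_1<b$, and the bound excludes \emph{every} nonzero homogeneous solution at $-\infty$. Thus $\omega_1$ vanishes to the left of the support of $\chi$, and
\begin{equation}\label{low}
\omega_1(s)=\alpha_1\int_{-\infty}^s\frac{\sinh\big(b_1(s-t)\big)}{b_1}\,\chi(t)\,dt,
\end{equation}
where the kernel is $s-t$ if $b_1=0$. For $\chi=0$ these two formulas prove (i).

We turn to (ii). The expansion of $\omega(s,\cdot)$ in the basis $\varphi_j$ converges in $H^1(S_c)$, and its partial sums are bounded locally uniformly in $s$. Since $d-2=2a$,
\[
\frac12\int_{\partial K_c}qw=\int_\R\chi(s)\int_{\partial S_c}\omega(s,\cdot)\,ds=\sum_{j\ge1}\alpha_j\int_\R\chi\,\omega_j.
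\]
The kernel in \eqref{high} has $L^1$ norm $b_j^{-2}$, and the kernel in \eqref{low} is at least $s-t$. Hence
\begin{equation}\label{sign}
\frac12\int_{\partial K_c}qw\ \ge\ \alpha_1^2\iint_{t<s}(s-t)\chi(s)\chi(t)\,dt\,ds-\|\chi\|_{L^2}^2\sum_{j\ge2}\frac{\alpha_j^2}{b_j^2}.
\end{equation}
The functional $f\mapsto\int_{\partial S_c}f$ is bounded on $H^1(S_c)$, so $\sum_j\alpha_j^2/(1+b_j^2)<\infty$. As $b_2>0$, the series in \eqref{sign} converges. Moreover $\alpha_1>0$.

Now choose $\chi(s)=\chi_0(s/T)$, with a fixed nonzero $\chi_0\ge0$. The first term on the right of \eqref{sign} is a positive multiple of $T^3$, and the second is $O(T)$. For large $T$ we obtain (ii).
\end{proof}

\section{Blow-up of the differences and instability of the singular points}\label{sec:diff}

\begin{deff}
Let $\Om$ be optimal for $Q\in\QQ$.
\begin{itemize}
\item A \emph{defining function} of $\Om$ is a function $\rho\in C^\infty(\overline D)$ such that $\rho<0$ in $\Om$, $\rho>0$ outside $\overline\Om$, and $\nabla\rho\ne0$ on $Reg(\partial\Om)$.
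\item $\Om$ is \emph{strictly optimal} if, for some defining function $\rho$,
\begin{equation}\label{strict}
\F_Q(\Om')\ge\F_Q(\Om)+\int_{\Om'\triangle\Om}|\rho|\,dx\qquad\text{for every open }\Om'\subset D.
\end{equation}
In this case $\Om$ is the only optimal set for $Q$.
\item A strictly optimal set $\Om$ is \emph{persistent} if the following holds whenever $Q_n\to Q$ in $C^\infty(\overline D)$ and $\Om_n$ is optimal for $Q_n$. Along a subsequence, every $x\in Sing(\partial\Om)$ is a limit of points $z_n\in\partial\Om_n$ with $\theta(\Om_n,z_n)=\theta(\Om,x)$.
\end{itemize}
\end{deff}

The main result of this section is the following.

\begin{prop}[Instability of the singular points]\label{instab}
A persistent set has no singular points.
\end{prop}

In Lemma~\ref{linearization} we linearize the difference of two solutions near the regular part of the free boundary. In Lemma~\ref{estimate} we control this difference near the singular points. The conclusion then follows from Proposition~\ref{linear}(ii).

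\subsection{Linearization at the regular points}

\begin{lemma}\label{linearization}
Let $O\subset\R^d$ be open, and let $V_n,V_n':O\to\R^k$ converge smoothly to the same map $V$. Suppose that
\[
-\Delta V_n=A_nV_n\quad\text{in}\quad\{V_n\ne0\},\qquad|\nabla V_n|^2=P_n\quad\text{on}\quad\partial\{V_n\ne0\},
\]
where $A_n\to A$ are constant matrices and $P_n\to P>0$ in $C^\infty_{loc}(O)$. Suppose that $V_n'$ solves the same problem with data $A_n'$ and $P_n'$. Finally, suppose that for some positive numbers $\sigma_n\to0$
\[
\frac{V_n'-V_n}{\sigma_n}\ \text{ is locally uniformly bounded},\qquad\frac{A_n'-A_n}{\sigma_n}\to B,\qquad\frac{P_n'-P_n}{\sigma_n}\to p\ \text{ in }C^\infty_{loc}(O).
\]
Locally, write the free boundary of $V_n'$ as $\{x-h_n(x)\nu_n(x):x\in\partial\{V_n\ne0\}\}$. Then, up to a subsequence, the following holds.
\begin{enumerate}[(i)]
\item $(V_n'-V_n)/\sigma_n$ converges locally uniformly in $\{V\ne0\}$ to a map $W$ that is $C^2$ up to the free boundary. The functions $h_n/\sigma_n$ converge locally uniformly to a function $h$. Moreover
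\[
-\Delta W=AW+BV\quad\text{in}\quad\{V\ne0\},\qquad W=h\,\partial_\nu V\quad\text{on}\quad\partial\{V\ne0\}\cap O.
\]
\item If $W\equiv0$, then $(V_n'-V_n)/\sigma_n\to0$ locally uniformly in $O$.
\item If $V=\xi c$ and $P\equiv1$, then $w=\xi\cdot W$ satisfies $w=h$ and $\partial_\nu w+Hw=p/2$ on $\partial K_c\cap O$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the interior it is enough to use standard elliptic estimates. Near a free boundary point we use the partial hodograph transform. Choose the coordinates so that $\nu=e_d$ at this point and $V=(u,v)\in\R\times\R^{k-1}$ with $\partial_du>0$. Write also $V_n=(u_n,v_n)$.

The map $y=(x',u_n(x))$ has an inverse $x=(y',z_n(y))$, defined on a fixed half-ball contained in $\{y_d\ge0\}$. If $\tilde f$ denotes a function $f$ written in the variables $y$, then
\[
\Delta f=a^{ij}(\nabla z_n)\,\partial_{ij}\tilde f+(\Delta u_n)\,\partial_d\tilde f,
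\]
where $a^{ij}$ is smooth and positive definite. We apply this to $f=x_d$ and to $f=v_n$. We find that $Z_n=(z_n,\tilde v_n)$ solves
\begin{align*}
&a^{ij}(\nabla z_n)\,\partial_{ij}Z_n=G(y_d,Z_n,\nabla Z_n,A_n)&&\text{in }\{y_d>0\},\\
&\tilde v_n=0,\qquad(1+|\nabla'z_n|^2)(1+|\partial_d\tilde v_n|^2)=P_n(y',z_n)\,(\partial_dz_n)^2&&\text{on }\{y_d=0\},
\end{align*}
where $G$ is a fixed smooth function. Define $Z_n'$ in the same way. Both sequences are bounded in every $C^m$. Since $\partial_du_n$ and $\partial_du_n'$ are bounded from below, $|Z_n'-Z_n|\le C\sigma_n$.

Thus $(\zeta_n,\eta_n)=(Z_n'-Z_n)/\sigma_n$ is a bounded solution of a linear system with diagonal principal part. Its coefficients and right-hand sides are bounded in every $C^m$. On $\{y_d=0\}$ we have $\eta_n=0$, while $\zeta_n$ satisfies an oblique derivative condition in which $\partial_d\eta_n$ appears as a datum.

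We apply the Schauder estimates first to the Dirichlet problem for $\eta_n$ and then to the oblique problem for $\zeta_n$. After interpolating the lower order norms, we get a $C^{2,\alpha}$ bound on a smaller half-ball. We extend $Z_n$ and $Z_n'$ across $\{y_d=0\}$ by one linear extension operator and invert the transform. This gives extensions $\bar V_n$ and $\bar V_n'$ such that $(\bar V_n'-\bar V_n)/\sigma_n$ is bounded in $C^{2,\alpha}$. A subsequence converges in $C^2$ to an extension of $W$.

At the point $x-h_n\nu_n$ we have $\bar V_n'=0$ and $|\nabla\bar V_n'|^2=P_n'$. Expanding these identities around $x$, we obtain the convergence of $h_n/\sigma_n$ and
\[
W=h\,\partial_\nu V,\qquad2\nabla V\cdot\nabla W-h\,\partial_\nu|\nabla V|^2=p-h\,\partial_\nu P.
\]
This proves (i) and (iii). If $W\equiv0$, then $h\equiv0$. Between the two free boundaries we have $|V_n'-V_n|\le C\sup|h_n|$, and (ii) follows.
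\end{proof}

\subsection{The weighted estimate}
For the rest of the section we assume, for the sake of contradiction, that $\Om$ is persistent for $Q$ and has singular points $x_1,\dots,x_\ell$, with $\ell\ge1$. Let $U$ be a vector of the first $k$ normalized eigenfunctions on $\Om$, so that $A=\mathrm{diag}(\lambda_1,\dots,\lambda_k)$.

\smallskip
\noindent{\it The weight.} Fix $r_0>0$ so that the balls $B_{r_0}(x_i)\subset D$ are disjoint. For $t\in(2^{-j-1}r_0,2^{-j}r_0]$, let $c_{i,t}$ be an element of $\CC$ nearest to $|U_{x_i,2^{-j}r_0}|$ in $L^\infty(B_1)$. Set
\[
m_i(r)=\exp\Big(-\int_r^{r_0}\beta(c_{i,t})\,\frac{dt}t\Big).
\]
Let $m(x)=m_i(|x-x_i|)$ in $B_{r_0}(x_i)$, and $m=1$ outside these balls. Denote by $\beta_-$ and $\beta_+$ the minimum and the maximum of $\beta$ on $\CC$. Then $0<\beta_-\le\beta_+<a$, and
\begin{equation}\label{m1}
(s/r)^{\beta_-}\le m_i(s)/m_i(r)\le(s/r)^{\beta_+}\qquad\text{for }0<r\le s\le r_0.
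\end{equation}
Suppose that $s_n\to0$ and $U_{x_i,s_n}\to\xi c$. By the homogeneity of $c$, we have $c_{i,s_nt}\to c$ locally uniformly in $t>0$. Hence
\begin{equation}\label{m2}
m_i(s_nt)/m_i(s_n)\to t^{\beta(c)}\qquad\text{locally uniformly in }t>0.
\end{equation}

\noindent{\it The perturbation.} Fix $r_n\to0$ such that $U_{x_1,r_n}\to\xi_*c_*$. Let $q$ be the function given by Proposition~\ref{linear}(ii) for the cone $c_*$. We set
\[
Q_n(x)=Q(x)+t_n\,Q(x_1)\,q\Big(\frac{x-x_1}{r_n}\Big),\qquad t_n=e^{-1/r_n}.
\]
Then $Q_n\to Q$ in $C^\infty(\overline D)$. Let $\Om_n$ be optimal for $Q_n$. From $\F_{Q_n}(\Om_n)\le\F_{Q_n}(\Om)$ and \eqref{strict} we get
\begin{equation}\label{compare}
\int_{\Om_n\triangle\Om}|\rho|\,dx+\int(Q_n-Q)(\ind_{\Om_n}-\ind_\Om)\,dx\le0.
\end{equation}

By polar decomposition we can choose a frame $U_n$ of $\Om_n$ for which $\int U_n\otimes U$ is symmetric and non-negative. Since $\Om$ is the only optimal set for $Q$, Proposition~\ref{compact} and Lemma~\ref{gap} imply that $U_n\to U$ uniformly. We write $-\Delta U_n=A_nU_n$, and we pass to the subsequence given by the persistence. Define
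\[
M_n=\max_{\R^d}\,m\,|U_n-U|\qquad\text{and}\qquad F_n=t_n\,r_n\,m_1(r_n).
\]
Then $M_n\to0$. Choose $\Psi\in C^\infty_c(\Om;\R^k)$ with $\int U\otimes\Psi=I$. Testing the equations of $U_n$ and $U$ with $\Psi$, we obtain
\begin{equation}\label{An}
|A_n-A|\le CM_n.
\end{equation}

By the \emph{pair at $x_i$ and scale $s_n$} we mean the maps
\[
V_n=U_{x_i,s_n}\qquad\text{and}\qquad V_n'(y)=\frac{U_n(x_i+s_ny)}{s_n\sqrt{Q(x_i)}}.
\]
Their matrices are $s_n^2A$ and $s_n^2A_n$. Their weights are $P_n=Q(x_i+s_n\,\cdot)/Q(x_i)$ and $P_n'=Q_n(x_i+s_n\,\cdot)/Q(x_i)$. By the definition of $M_n$,
\begin{equation}\label{pair}
|V_n'-V_n|(y)\le\frac{C\,M_n}{s_n\,m_i(s_n|y|)}\qquad\text{for }0<|y|\le r_0/s_n.
\end{equation}

\begin{lemma}\label{estimate}
There is a constant $C$ such that $M_n\le CF_n$ for all $n$.
\end{lemma}

\begin{proof}
Suppose that $F_n/M_n\to0$ along a subsequence, and let $y_n$ be a point at which $M_n$ is attained. We pass to further subsequences without mention.

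\smallskip
\noindent{\bf Case 1:} {\it $y_n$ converges to a singular point $x_i$.} Let $z_n\to x_i$ be the points given by the persistence, and set
\[
s_n=|y_n-x_i|,\qquad d_n=|z_n-x_i|,\qquad\sigma_n=\frac{M_n}{s_nm_i(s_n)}=\frac{|U_n-U|(y_n)}{s_n}.
\]
Since $U(x_i)=U_n(z_n)=0$, the Lipschitz bound gives
\begin{equation}\label{lip}
M_n\le C\,m_i(s_n)\,(s_n+d_n).
\end{equation}

We first claim that $d_n\le Cs_n$. Suppose instead that $d_n/s_n\to\infty$, and consider the pair at $x_i$ and scale $d_n$. By \eqref{pair}, \eqref{lip} and \eqref{m1}, on each compact subset of $\R^d\setminus\{0\}$ we have
\[
|V_n'-V_n|\le C\,m_i(s_n)/m_i(d_n)\to0.
\]
So $V_n'$ converges to a blow-up of $U$ at $x_i$, and the convergence is smooth near the unit sphere. Then $z_n$ is a regular point for large $n$, which is false. This proves the claim. By \eqref{lip}, it also shows that $\sigma_n$ is bounded.

Now take the pair at $x_i$ and scale $s_n$. We have $V_n\to\xi c$ and $(z_n-x_i)/s_n\to z$. By Lemma~\ref{pinch}(i), $V_n'\to\xi'c'(\cdot-z)$ for some $c'\in\CC$. By \eqref{pair} and \eqref{m2},
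\[
|\xi'c'(y-z)-\xi c(y)|\le C|y|^{-\beta(c)}.
\]
Letting $y\to\infty$ along rays, we find first that $\xi'c'=\xi c$, and then that $z\cdot\nabla c=0$ in $K_c$. The origin is the only singular point of $c$, so $z=0$. Therefore $V_n'$ and $V_n$ have the same limit, and $\sigma_n\to0$.

We apply Lemma~\ref{linearization} in $\R^d\setminus\{0\}$. By \eqref{An}, both limit matrices vanish. We also have $p=0$. Indeed, on each compact set $P_n'=P_n$ for large $n$, unless $i=1$ and $s_n$ is comparable to $r_n$. In that case $t_n/\sigma_n\le CF_n/M_n\to0$.

We obtain a harmonic map $W$ in $K_c$ with $|W|\le C|y|^{-\beta(c)}$. By Proposition~\ref{linear}(i), $\xi\cdot W=0$. The components of $W$ orthogonal to $\xi$ vanish on $\partial K_c\setminus\{0\}$. Since $0<\beta(c)<d-2$, comparison with $\pm\varepsilon(1+|y|^{2-d})$ shows that they vanish identically.

Thus $W\equiv0$. This contradicts Lemma~\ref{linearization}(ii), because $|V_n'-V_n|=\sigma_n/\sqrt{Q(x_i)}$ at a point of the unit sphere.

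\smallskip
\noindent{\bf Case 2:} {\it $y_n$ stays away from $Sing(\partial\Om)$.} We apply Lemma~\ref{linearization} to $U$ and $U_n$ in $D\setminus Sing(\partial\Om)$, with $\sigma_n=M_n$ and $p=0$. We obtain $W$, $h$ and $B$ such that
\begin{equation}\label{W}
-\Delta W=AW+BU\quad\text{in}\quad\Om,\qquad|W|\le\frac1m\le C\operatorname{dist}\big(\cdot,Sing(\partial\Om)\big)^{-\beta_+}.
\end{equation}

We first show that $h=0$. Let $\sigma_n'=M_n/(r_nm_1(r_n))$. We claim that
\[
\big|(\Om_n\triangle\Om)\cap\operatorname{supp}(Q_n-Q)\big|\le C\,r_n^d\,\sigma_n'.
\]
If $\sigma_n'$ is bounded from below, this is trivial. If $\sigma_n'\to0$, it follows from \eqref{pair} and Lemma~\ref{linearization}(i), applied to the pair at $x_1$ and scale $r_n$. Now \eqref{compare}, \eqref{m1} and the inequality $2\beta_+<d-2$ give
\[
\int_{\Om_n\triangle\Om}|\rho|\le C\,t_nr_n^d\,\sigma_n'=C\,F_nM_n\,\frac{r_n^{d-2}}{m_1(r_n)^2}=o(M_n^2).
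\]
Since $\nabla\rho\ne0$ on $Reg(\partial\Om)$, the left-hand side controls $\int h_n^2$ on each compact subset of $Reg(\partial\Om)$. Hence $h=0$, and so $W=0$ on $Reg(\partial\Om)$.

Next, let $\eta_\delta$ be a cut-off that vanishes in the balls $B_\delta(x_i)$, equals one outside the balls $B_{2\delta}(x_i)$, and satisfies $|\nabla\eta_\delta|\le C/\delta$. Then $\eta_\delta W\in H^1_0(\Om;\R^k)$, and by \eqref{W}
\[
\int_\Om|\nabla(\eta_\delta W)|^2=\int_\Om|W|^2|\nabla\eta_\delta|^2+\int_\Om\eta_\delta^2\,W\cdot(AW+BU)\le C\delta^{d-2-2\beta_+}+C.
\]
Letting $\delta\to0$, we get $W\in H^1_0(\Om;\R^k)$.

By dominated convergence, $(U_n-U)/M_n\to W\ind_\Om$ in $L^2$. The matrix $T=\int_\Om W\otimes U$ is symmetric by the choice of the frames. It is also antisymmetric, because $\int U_n\otimes U_n=\int U\otimes U=I$. So $T=0$. Testing \eqref{W} with $U$ gives $TA=AT+B$, hence $B=0$.

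It follows that the $j$-th component of $W$ solves the Dirichlet eigenvalue equation with eigenvalue $\lambda_j\le\lambda_k$ and is orthogonal to $u_1,\dots,u_k$. By Lemma~\ref{gap}, $W\equiv0$. This contradicts Lemma~\ref{linearization}(ii), because $|U_n-U|(y_n)\ge M_n$.
\end{proof}

\subsection{The sign contradiction}

\begin{proof}[\bf Proof of Proposition~\ref{instab}]
Take the pair at $x_1$ and scale $r_n$. By \eqref{pair} and Lemma~\ref{estimate},
\[
|V_n'-V_n|(y)\le C\,t_n\,\frac{m_1(r_n)}{m_1(r_n|y|)}.
\]
In particular both maps converge to $\xi_*c_*$, smoothly away from the origin. Moreover $(P_n'-P_n)/t_n=q$, and $r_n^2|A_n-A|/t_n\to0$ by \eqref{An}.

We apply Lemma~\ref{linearization} with $\sigma_n=t_n$. The function $w=\xi_*\cdot W$ solves \eqref{L} on $K_{c_*}$, and it has slow growth by \eqref{m2}. On $\partial K_{c_*}\setminus\{0\}$ it equals $h$, the limit of the outward displacements of the free boundary divided by $t_n$. Therefore
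\[
\int_{\partial K_{c_*}}q\,w\,d\HH^{d-1}=\lim_{n\to\infty}\frac1{t_n}\int q\,\big(\ind_{\{V_n'\ne0\}}-\ind_{\{V_n\ne0\}}\big)\,dy
=\lim_{n\to\infty}\frac{\int(Q_n-Q)(\ind_{\Om_n}-\ind_\Om)\,dx}{Q(x_1)\,t_n^2\,r_n^d}.
\]
The right-hand side is non-positive by \eqref{compare}, while the left-hand side is positive by Proposition~\ref{linear}(ii). This contradiction shows that $Sing(\partial\Om)$ is empty.
\end{proof}

\section{Generic regularity of the free boundary}\label{sec:generic}

By Proposition~\ref{finite} we can write $\Theta=\{\theta_1>\dots>\theta_J\}$. If $\Om$ is optimal for a confining weight, then $Sing(\partial\Om)$ is finite, and the density at each of its points belongs to $\Theta$. We set
\[
N(\Om)=(N_1,\dots,N_J)\in\N^J,\qquad N_j=\#\{x\in Sing(\partial\Om):\theta(\Om,x)=\theta_j\}.
\]
We order $\N^J$ lexicographically. This is a well-ordering.

\begin{lemma}\label{count}
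In the setting of Proposition~\ref{compact}, suppose that $N(\Om_n)\ge N(\Om)$ for all $n$. Then, along a subsequence, every $x\in Sing(\partial\Om)$ is a limit of points $z_n\in\partial\Om_n$ with $\theta(\Om_n,z_n)=\theta(\Om,x)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{compact}(d), the singular points of $\Om_n$ lie within distance $o(1)$ of $Sing(\partial\Om)$. We assign each of them to the nearest singular point $x$ of $\Om$. By Lemma~\ref{pinch} and the finiteness of $\Theta$, along a subsequence each $x$ is of one of two types:
\begin{enumerate}[(1)]
\item exactly one point is assigned to $x$, and it has density $\theta(\Om,x)$;
\item all the points assigned to $x$, if there are any, have density smaller than $\theta(\Om,x)$.
\end{enumerate}
Suppose that the second type occurs, and let $\theta_j$ be the largest density of a point of this type. Then $N_i(\Om_n)=N_i(\Om)$ for $i<j$, and $N_j(\Om_n)<N_j(\Om)$. Thus $N(\Om_n)<N(\Om)$, contrary to the assumption.
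\end{proof}

\begin{lemma}\label{penal}
Let $\Om$ be a solution of \eqref{P} for a positive weight $Q_0\in C^\infty(\overline D)$, with $\overline\Om\subset D$. Then $\Om$ has a defining function $\rho$. For every small $\varepsilon>0$ the weight $Q_0+\varepsilon\rho$ is confining, and $\Om$ is strictly optimal for it.
\end{lemma}

\begin{proof}
Cover $\overline D\setminus Sing(\partial\Om)$ by countably many balls $B^j$ that avoid $Sing(\partial\Om)$. We choose them so that either $B^j$ does not meet $\partial\Om$, or the signed distance to $\partial\Om$, negative in $\Om$, is smooth near $\overline{B^j}$. In the second case let $\rho_j$ be this signed distance. In the first case let $\rho_j=-1$ if $B^j\subset\Om$, and $\rho_j=1$ otherwise.

Let $\eta_j$ be smooth, positive in $B^j$ and zero outside. If $\delta_j>0$ tends to zero fast enough, the series $\rho=\sum_j\delta_j\eta_j\rho_j$ converges in $C^\infty$, and its sum is a defining function.

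For $Q=Q_0+\varepsilon\rho$ and every open $\Om'\subset D$ we have
\[
\F_Q(\Om')-\F_Q(\Om)\ge\varepsilon\int\rho\,(\ind_{\Om'}-\ind_\Om)\,dx=\int_{\Om'\triangle\Om}|\varepsilon\rho|\,dx.
\]
So $\Om$ is the only optimal set for $Q$, the weight $Q$ is confining, and \eqref{strict} holds.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Let $\QQ_{reg}$ be the set of weights in $\QQ$ all of whose optimal sets are smooth.

{\it Openness.} Let $Q_n\to Q\in\QQ_{reg}$, and let $\Om_n$ be optimal for $Q_n$. By Proposition~\ref{compact}, a subsequence converges smoothly to an optimal set for $Q$. Along this subsequence, for large $n$, the sets $\Om_n$ are smooth and $\overline\Om_n\subset D$. Hence $\QQ_{reg}$ is open.

{\it Density.} Let $\mathcal O\subset\QQ$ be open and nonempty. Among the pairs $(Q_0,\Om)$ with $Q_0\in\mathcal O$ and $\Om$ optimal for $Q_0$, choose one for which $N(\Om)$ is minimal. By Lemma~\ref{penal}, the same set $\Om$ is strictly optimal for a weight $Q\in\mathcal O$.

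Let $Q_n\to Q$, and let $\Om_n$ be optimal for $Q_n$. For large $n$ we have $Q_n\in\mathcal O$, and therefore $N(\Om_n)\ge N(\Om)$. Moreover $\Om_n$ converges to $\Om$, which is the only optimal set for $Q$. By Lemma~\ref{count}, $\Om$ is persistent. By Proposition~\ref{instab}, it has no singular points. Hence $Q\in\QQ_{reg}\cap\mathcal O$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{approx}]
By scaling (see \cite[Section 2]{MTV}), $\Om^*$ is a solution of \eqref{P} for $Q\equiv\Lambda$. By Lemma~\ref{penal}, for large $n$ it is the only optimal set for the confining weight $\Lambda+\rho/n$. By Theorem~\ref{main}, there are weights in $\QQ_{reg}$ arbitrarily close to $\Lambda+\rho/n$. By Proposition~\ref{compact}(a), their optimal sets are arbitrarily close to $\Om^*$. A diagonal choice gives the weights $Q_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} H. W. Alt, L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981).

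\bibitem{Bu} D. Bucur, \emph{Minimization of the $k$-th eigenvalue of the Dirichlet Laplacian}, Arch. Ration. Mech. Anal. 206 (2012).

\bibitem{BMPV} D. Bucur, D. Mazzoleni, A. Pratelli, B. Velichkov, \emph{Lipschitz regularity of the eigenfunctions on optimal domains}, Arch. Ration. Mech. Anal. 216 (2015).

\bibitem{CJK} L. A. Caffarelli, D. Jerison, C. E. Kenig, \emph{Global energy minimizers for free boundary problems and full regularity in three dimensions}, Contemp. Math. 350 (2004).

\bibitem{CMS} O. Chodosh, C. Mantoulidis, F. Schulze, \emph{Generic regularity for minimizing hypersurfaces in dimensions 9 and 10}, arXiv:2302.02253.

\bibitem{DJ} D. De Silva, D. Jerison, \emph{A singular energy minimizing free boundary}, J. Reine Angew. Math. 635 (2009).

\bibitem{DJS} D. De Silva, D. Jerison, H. Shahgholian, \emph{Inhomogeneous global minimizers to the one-phase free boundary problem}, Comm. Partial Differential Equations 47 (2022).

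\bibitem{EdSV} N. Edelen, L. Spolaor, B. Velichkov, \emph{A strong maximum principle for minimizers of the one-phase Bernoulli problem}, arXiv:2205.00401.

\bibitem{ESV} M. Engelstein, L. Spolaor, B. Velichkov, \emph{Uniqueness of the blow-up at isolated singularities for the Alt--Caffarelli functional}, Duke Math. J. 169 (2020).

\bibitem{FY1} X. Fern\'andez-Real, H. Yu, \emph{Generic properties in free boundary problems}, arXiv:2308.13209.

\bibitem{FY2} X. Fern\'andez-Real, H. Yu, \emph{Linearized equation and generic regularity in the Alt--Caffarelli problem}, arXiv:2510.18330.

\bibitem{HS} R. Hardt, L. Simon, \emph{Area minimizing hypersurfaces with isolated singularities}, J. Reine Angew. Math. 362 (1985).

\bibitem{JS} D. Jerison, O. Savin, \emph{Some remarks on stability of cones for the one-phase free boundary problem}, Geom. Funct. Anal. 25 (2015).

\bibitem{KL} D. Kriventsov, F. Lin, \emph{Regularity for shape optimizers: the nondegenerate case}, Comm. Pure Appl. Math. 71 (2018).

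\bibitem{LW} Y. Li, Z. Wang, \emph{Minimal hypersurfaces for generic metrics in dimension 8}, arXiv:2205.01047.

\bibitem{MN} K. Marshall-Stevens, G. Niu, \emph{Generic regularity of isoperimetric regions in dimension eight}, preprint (2025).

\bibitem{MP} D. Mazzoleni, A. Pratelli, \emph{Existence of minimizers for spectral problems}, J. Math. Pures Appl. 100 (2013).

\bibitem{MTV} D. Mazzoleni, S. Terracini, B. Velichkov, \emph{Regularity of the optimal sets for some spectral functionals}, Geom. Funct. Anal. 27 (2017); arXiv:1609.01231.

\bibitem{OAI} OpenAI, \emph{The critical dimension for one-phase Bernoulli minimizers}, preprint (2026), github.com/openai/math.

\bibitem{Si} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983).

\bibitem{Sm} N. Smale, \emph{Generic regularity of homologically area minimizing hypersurfaces in eight dimensional manifolds}, Comm. Anal. Geom. 1 (1993).

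\bibitem{T1} B. Trey, \emph{Lipschitz continuity of the eigenfunctions on optimal sets for functionals with variable coefficients}, arXiv:1909.12597.

\bibitem{T2} B. Trey, \emph{Regularity of optimal sets for some functional involving eigenvalues of an operator in divergence form}, arXiv:2001.06504.

\end{thebibliography}

\end{document}
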